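# Optimal quantum computational sensing of phases: exact errors, a boundary law, and the size of the advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum computational sensor processes a signal coherently and measures only the answer to a task. Such sensors have outperformed Ramsey interferometers at phase classification in simulation and in experiment. Here we determine the best performance that any protocol can reach, for noiseless qubits and static signals. We first solve two single-phase tasks in closed form for every number $N$ of sensing periods. We then treat any number $d$ of phases, any number of classes, and piecewise-smooth decision boundaries. For separated classes with prior density $\rho$, the minimum error is asymptotically $(\kappa_0/N)\int\rho\,\|\nu\|_\infty\,dS$. The integral runs over the decision boundary, $\nu$ is its unit normal, and $\kappa_0=\frac4\pi\int_0^\infty I_0(t)^{-2}dt\approx1.74$. Overlapping classes obey a similar law of order $N^{-2}$. An explicit protocol on the $d$ sensing qubits attains both laws. We also find the advantage over the best task-independent sensor, which is itself Heisenberg limited. With one phase, the ratio of excess errors tends to about $1.33$ for separated classes and to $3/2$ for overlapping classes. With $d$ phases, the largest ratios are $\Theta(\sqrt d)$ and $3d/2$. Finally, we prove that for separated classes no entangled probe that senses only once can match interleaved sensing and computing.

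## I. Introduction

Quantum computational sensing (QCS) moves part of a signal-processing task into the sensor, ahead of the measurement [1–3]. Khan, Prabhu, Wright and McMahon [1] interleaved sensing operations with trained gates, following quantum signal processing (QSP). In simulations of phase classification they found a quantum computational-sensing advantage (QCSA) of more than 20 percentage points over conventional quantum sensing (QS). A superconducting-qubit experiment has since demonstrated an advantage [4]. For one phase and two classes, Taherpour, Sadeghi and Giannakis [5] replaced training by a semidefinite program for the best single-qubit circuit.

These works evaluate performance numerically, one task at a time. They give no formula for the minimum error and no optimal protocol for several phases. The phase-sensing baselines of Ref. [1] also operate at the standard quantum limit, so the reported advantage mixes the benefit of computing with that of long coherent interrogation. Ref. [1] closes by asking what limits the advantage, which protocols reach the limit, and which tasks benefit most.

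In this paper we answer these three questions for static phases in the limit of many sensing periods. Our lower bounds cover all adaptive and entangled protocols. Our protocols meet them, including the leading constant.

Several earlier ideas enter. Eldredge et al. [6] showed that entangled sensors estimate a linear combination of phases with a precision set by its largest coefficient. Qian et al. [7] extended this to smooth functions by first locating the signal coarsely. Our multi-qubit protocol uses both ideas, but ends in an optimal decision instead of an estimate. Our single-qubit solution uses the classical link between Gaussian quadrature and one-sided approximation [8]; Ref. [9] treats related problems for bandlimited functions. Large separations are known for random and time-dependent signals [10, 11], which lie outside our setting.

Section II sets out the model. Section III gives the optimal errors and protocols, Sec. IV compares them with conventional sensors, and Sec. V lists what remains open. All proofs are in the Appendices.

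## II. Quantum computational sensing of phases

The signal is a point $\theta$ of the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. One sensing period acts on $d$ qubits as

$$U(\theta)=\bigotimes_{j=1}^d \mathrm{diag}(1,e^{i\theta_j}).$$

Our phases are twice those of Ref. [1], where a qubit senses through $e^{-i\theta\sigma^z}$.

A *protocol with $N$ sensing periods* applies $U(\theta)$ at most $N$ times. In between, it may use ancillas, gates, measurements and feedforward. This includes $S$ shots of an $L$-layer circuit with $N=LS$, followed by any classical postprocessor. We write $p_c(\theta)$ for the probability that the protocol outputs the label $c\in\{1,\dots,C\}$.

The following lemma is standard [12–14]. Its binary, single-qubit form underlies Ref. [5].

**Lemma 1.** *(a) Every outcome probability is a trigonometric polynomial of degree at most $N$ in each $\theta_j$. (b) Let $d=1$. Any nonnegative trigonometric polynomials $p_1,\dots,p_C$ of degree at most $N$ that sum to one are realized by one shot of an $N$-layer circuit on $\lceil\log_2C\rceil$ qubits.*

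A task is specified by the joint densities $f_c(\theta)$ of label and signal. The *regret* of answering $c$ is $\ell_c=\max_a f_a-f_c$. A protocol errs more often than an observer who knows $\theta$, by the *excess error*

$$\mathcal E=\sum_c\int p_c(\theta)\,\ell_c(\theta)\,d\theta .$$

Let $\mathcal E_{\rm QCS}(N)$ be its infimum over all protocols with $N$ periods.

We assume that an optimal label $c^\star(\theta)\in\arg\max_c f_c(\theta)$ depends only on the signs of finitely many $C^2$ functions $h_i$. Each $\nabla h_i$ is nonzero where $h_i=0$, and $\nabla h_i,\nabla h_k$ are linearly independent where $h_i=h_k=0$. Corners and junctions of several classes are thus allowed.

Let $Z$ be the union of the hypersurfaces $\{h_i=0\}$, and $\Sigma$ the union of their pairwise intersections. The *decision boundary* $\Gamma$ is the part of $Z\setminus\Sigma$ across which $c^\star$ changes. It has unit normal $\nu$ and surface measure $dS$, which is counting measure when $d=1$.

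We consider two kinds of task, indexed by $\alpha$. Each has a boundary weight $w$.

- **Separated classes ($\alpha=0$).** The signal determines the label: $f_c=\rho\,\mathbf 1[c^\star=c]$. The prior density $\rho$ is bounded, and is continuous at almost every point of $\Gamma$. We set $w=\rho$. Here $\mathcal E$ is the classification error itself.
- **Overlapping classes ($\alpha=1$).** The $f_c$ are $C^1$. At almost every point of $\Gamma$, only the two adjacent labels $a,b$ are optimal. We set $w=|\nabla(f_a-f_b)|$.

### A. Summary of main results

1. For two half-circle tasks, we give the minimum error and an optimal response in closed form at every $N$ (Sec. III A).
2. For every task above, we give the leading term of $\mathcal E_{\rm QCS}(N)$ and a protocol attaining it (Sec. III B).
3. We determine the advantage over the best task-independent sensor and the tasks that maximize it (Secs. IV A and IV B).
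4. We show that interleaving is strictly necessary for the separated half-circle task, but not for the overlapping one (Sec. IV C).

## III. Optimal QCS using qubit-based sensors

### A. A single qubit and binary classification

The two *half-circle tasks* have labels $\pm$ and densities

$$f_\pm=\frac{\mathbf 1[\pm\sin\theta>0]}{2\pi}\quad(\alpha=0),\qquad f_\pm=\frac{1\pm\sin\theta}{4\pi}\quad(\alpha=1).$$

In both, the wrong label has regret $|\sin\theta|^\alpha/2\pi$. Let $\varepsilon_\alpha(N)$ be the minimum excess error. Let $\Phi_n$ be the Legendre polynomial $P_n$ if $\alpha=0$, and the Chebyshev polynomial of the second kind if $\alpha=1$. With $I_0$ the modified Bessel function, define

$$\kappa_0=\frac4\pi\int_0^\infty\frac{dt}{I_0(t)^2},\qquad \kappa_1=\frac{\pi^2}{3}.$$

**Theorem 1.** *Let $N\ge1$ and $n=\lceil N/2\rceil$. Let $u_k,\omega_k$ be the nodes and weights of $n$-point Gauss–Legendre quadrature. Then*

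$$\varepsilon_0(N)=\frac12-\frac1{2\pi}\sum_{k=1}^n\frac{\omega_k}{\sqrt{1-u_k^2}},\qquad \varepsilon_1(N)=\frac1\pi-\frac{1}{2n+2}\cot\frac{\pi}{2n+2}. \tag{1}$$

*One shot of a single-qubit circuit with $2n-1$ layers attains these values. Its response is $p_+=(1+G_n)/2$, where*

$$G_n(\theta)=\frac{2\sin\theta}{\pi}\int_0^\infty\left[1-\frac{\Phi_n(\cos\theta)^2}{\Phi_n(\sqrt{1+v^2})^2}\right]\frac{dv}{v^2+\sin^2\theta}. \tag{2}$$

*Moreover,*

$$\frac{\kappa_0}{\pi\sqrt{(2n+1)^2+1/3}}\le\varepsilon_0(N)\le\frac{\kappa_0}{\pi(2n+1)}, \tag{3}$$

*and $N^{1+\alpha}\varepsilon_\alpha(N)\to\kappa_\alpha/\pi$ for both values of $\alpha$.*

For $n=3$, Eq. (1) reads $\pi\varepsilon_0=\frac\pi2-\frac49-\frac59\sqrt{5/2}$. Equation (3) then gives $1.735<\kappa_0<1.742$.

### B. Multiple qubits and multiclass discrimination

Our main result states that the half-circle constants govern every task.

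**Theorem 2 (boundary law).** *For every task of Sec. II,*

$$\lim_{N\to\infty}N^{1+\alpha}\,\mathcal E_{\rm QCS}(N)=\kappa_\alpha\int_\Gamma w\,\|\nu\|_\infty^{1+\alpha}\,dS, \tag{4}$$

*where $\|\nu\|_\infty=\max_j|\nu_j|$.*

The following protocol attains the limit. It needs no training and no ancillas, and it uses one round of feedforward. Put $\delta=N^{-9/10}$, and let $A$ be a large constant depending on the task.

1. **Locate.** Run Kitaev's phase estimation [15] on each qubit. Obtain $\hat\theta$ with $|\hat\theta-\theta|\le\delta$, except with probability $N^{-3}$. This takes $M=O(N^{9/10}\log N)$ periods.
2. **Linearize.** If $\hat\theta$ is farther than $2\delta$ from $Z$, or within $A\delta$ of $\Sigma$, output $c^\star(\hat\theta)$. Otherwise let $y_0$ be the nearest point of $Z$. If both sides of $Z$ at $y_0$ carry the same label, output that label. If not, let $L$ be the largest odd integer at most $\sqrt N$, and put $B=\lfloor(N-M)/L\rfloor$. Round $B\nu(y_0)/\|\nu(y_0)\|_\infty$ to an integer vector $m$.
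3. **Decide.** Use GHZ-type states to give one logical qubit the phase $\varphi=m\cdot(\theta-y_0)$ in each block of $B$ periods. Run the $L$-layer circuit of Theorem 1 on this qubit. Output the label of the side that it indicates.

For $d=1$, Lemma 1 compiles the whole protocol into a single shot on $\lceil\log_2C\rceil$ qubits.

### C. Dependence on task complexity

The single-variable tasks of Ref. [1] have $R$ intervals per class, filling a range of length $\pi/2$ in our units. There are $2R-1$ boundary points with $\rho=2/\pi$. A further boundary point, which closes the circle, can be placed where $\rho=0$. Theorem 2 gives

$$\mathcal E_{\rm QCS}(N)\sim\frac{2\kappa_0}{\pi}\,\frac{2R-1}{N}\approx1.11\,\frac{2R-1}{N}, \tag{5}$$

whatever the widths of the intervals.

Ref. [1] fitted $0.015(2R-1)$ to trained circuits at $N=64$, where the right side of Eq. (5) is $0.017(2R-1)$. Equation (5) is a limit, not a bound at finite $N$. It proves the linear dependence on $2R-1$ and supplies the dependence on $N$. Compared with the approximate Ramsey error $4(2R-1)/(\pi\sqrt{2\pi N})$ derived in Ref. [1], the optimal error is smaller by a factor of about $0.46\sqrt N$.

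## IV. Quantum computational-sensing advantage

### A. QS approach: the best task-independent sensor

To isolate the benefit of computing, we allow the conventional sensor any protocol with $N$ periods. It produces a classical record, which an arbitrary classifier then processes.

The only restriction is that the quantum protocol cannot be tailored to the placement of the task. The task is moved by $\theta_j\mapsto\sigma_j\theta_j+t_j$, with independent uniform signs $\sigma_j$ and shifts $t_j$. These are revealed to the classifier only. The idea of revealing the task after sensing also appears in Ref. [11].

Let $\mathcal E_{\rm QS}(N)$ be the infimum of the average excess error. Averaging does not change the performance of covariant phase estimation with symmetric errors. Moving the task does not change $\mathcal E_{\rm QCS}$ either, since a sensor that knows $\sigma,t$ can undo the move with single-qubit gates.

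We need the constant

$$\lambda=\inf\left\{\frac{\int|\xi|\,|\hat\psi(\xi)|^2d\xi}{\int|\hat\psi(\xi)|^2d\xi}\;:\;\psi\ne0\text{ supported in }[-1,1]\right\}=1.15777\ldots,$$

where $\hat\psi(\xi)=\int\psi(x)e^{-i\xi x}dx$. This is the lowest eigenvalue of the Cauchy process on $(-1,1)$ [16].

**Theorem 3.** *Let $W=\int_\Gamma w\,dS$.*

*(a) For overlapping classes and any $d$, $N^2\mathcal E_{\rm QS}(N)\to\pi^2W/2$.*

*(b) For separated classes and $d=1$, $N\mathcal E_{\rm QS}(N)\to2\lambda W$.*

*(c) For separated classes and any $d$, all limit points of $N\mathcal E_{\rm QS}(N)$ lie in $[\lambda W/\sqrt2,\ \pi W]$.*

### B. The size of the advantage

Assume $W>0$, and let $\langle\cdot\rangle$ denote the average over $\Gamma$ with weight $w$. Theorems 2 and 3 give the ratio $\mathcal E_{\rm QS}/\mathcal E_{\rm QCS}$ as $N\to\infty$:

| Classes | One phase | $d$ phases | Maximum over tasks |
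|---|---|---|---|
| Separated | $2\lambda/\kappa_0\approx1.33$ | between $0.46/\langle\lVert\nu\rVert_\infty\rangle$ and $1.82/\langle\lVert\nu\rVert_\infty\rangle$ | $\Theta(\sqrt d)$ |
| Overlapping | $3/2$ | $3/(2\langle\lVert\nu\rVert_\infty^2\rangle)$ | $3d/2$ |

For one phase, the ratio does not depend on the task. Of the factor $0.46\sqrt N$ in Sec. III C, a factor of $1.33$ is specific to computing. Optimal phase estimation supplies the rest.

For several phases, the advantage depends on the orientation of the boundary. Since $\|\nu\|_\infty\ge d^{-1/2}$, the maxima in the table are reached when every normal is diagonal. An example is $c^\star=\operatorname{sign}\sin(\theta_1+\dots+\theta_d)$.

Curved boundaries can do nearly as well. On a sphere with constant $w$, one has $\langle\|\nu\|_\infty^2\rangle\sim2\ln d/d$ for large $d$. The advantage for overlapping classes is then asymptotic to $3d/(4\ln d)$.

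### C. The role of interleaving

A *parallel* protocol prepares any state of $N$ sensing qubits and ancillas, lets each sensing qubit sense $\theta$ once, and makes any joint measurement. Both state and measurement may depend on the task. Sequential protocols are known to beat parallel ones for certain finite ensembles of unitaries [17]. For phase classification, the gap is a constant factor that persists at large $N$.

**Theorem 4.** *(a) There is a constant $\gamma>0$ such that, for all large $N$, every parallel protocol has error at least $(1+\gamma)\varepsilon_0(N)$ on the separated half-circle task. (b) For even $N$, a parallel protocol attains $\varepsilon_1(N)$ on the overlapping half-circle task.*

## V. Discussion and outlook

### A. Overview of our work

The optimal error for classifying static phases is a weighted area of the decision boundary, multiplied by a universal constant. That constant comes from an exactly solvable single-qubit problem. Against the best task-independent sensor, the advantage is a fixed factor for one phase and can grow polynomially with the number of phases. For a fixed task, it does not grow with $N$.

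### B. Experimental prospects and open questions

The half-circle tasks are convenient benchmarks, because Eq. (1) holds at every depth and for every protocol. For general tasks, our results take $N\to\infty$ with the task fixed. We have not optimized the rate of convergence.

Our analysis assumes ideal gates and no decoherence. Fixed dephasing removes Heisenberg scaling at large $N$ [18], and the law that replaces Eq. (4) remains to be found. We also have no explicit value for $\gamma$, and no exact constant in Theorem 3(c) for $d>1$. The bosonic and time-varying tasks of Ref. [1] are not covered.

# Appendices

## Appendix A: Response polynomials and coarse estimation

**Proof of Lemma 1.** (a) Fix a sequence of Kraus operators for all intermediate operations. The resulting unnormalized state is a polynomial of degree at most $N$ in each $e^{i\theta_j}$. An outcome probability is a sum of squared norms of such states.

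(b) Put $z=e^{i\theta}$. By the Fejér–Riesz theorem, $p_c=|a_c(z)|^2$ with $\deg a_c\le N$. The vector $v(z)=\sum_ca_c(z)|c\rangle=\sum_kv_kz^k$ has unit norm on $|z|=1$. For $N\geq1$, the coefficient of $z^N$ in $\|v\|^2$ therefore vanishes, which means $\langle v_0|v_N\rangle=0$.

Choose a unitary $V$ sending $v_0$ into the subspace where the sensing qubit is $|0\rangle$, and $v_N$ into the subspace where it is $|1\rangle$. Then $U(\theta)^{-1}Vv(z)$ is a unit-norm polynomial vector of degree at most $N-1$. Induction gives the circuit. ∎

We use Kitaev's procedure [15] in the following form. For $0<\delta,\eta<1/2$, nonadaptive Ramsey measurements of lengths $1,2,4,\dots$ locate any phase to within $\delta$, with failure probability at most $\eta$. They use $O(\delta^{-1}\log(1/\delta\eta))$ periods.

## Appendix B: Exact solution of the half-circle tasks

### 1. Lower bound

For any protocol, put $G(\theta)=p_+(\theta)-p_+(-\theta)$. Then $G\le1$ and

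$$\mathcal E=\frac1{2\pi}\int_0^\pi\sin^\alpha\theta\,[1-G(\theta)]\,d\theta .$$

Since $G$ is odd and has degree at most $N$, we can write $G=\sin\theta\,g(\cos\theta)$ with $\deg g\le N-1\le2n-1$.

Gaussian quadrature for the weight $(1-u^2)^{\alpha/2}$ is exact for $g$ [19]. Its nodes $u_k=\cos\theta_k$ are the zeros of $\Phi_n$, and its weights $\omega_k$ are positive. Hence

$$\int_0^\pi\sin^\alpha\theta\;G\,d\theta=\int_{-1}^1(1-u^2)^{\alpha/2}g(u)\,du=\sum_k\frac{\omega_k}{\sin\theta_k}G(\theta_k).$$

For $\alpha=1$, the nodes are $\theta_k=k\pi/(n+1)$ and the weights are $\omega_k=\pi\sin^2\theta_k/(n+1)$. Also $\sum_k\sin\theta_k=\cot\frac{\pi}{2n+2}$.

Writing $\varepsilon_\alpha(N)$ for the expressions in Eq. (1), we obtain in both cases

$$\mathcal E=\varepsilon_\alpha(N)+\frac1{2\pi}\sum_{k=1}^n\frac{\omega_k}{\sin\theta_k}\,[1-G(\theta_k)]. \tag{B1}$$

Every term of the sum is nonnegative, which proves the lower bound.

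### 2. Attainment

Put $t=\sqrt{1+v^2}$ and $u=\cos\theta$. The integrand of Eq. (2) is

$$\frac{\Phi_n(t)^2-\Phi_n(u)^2}{\Phi_n(t)^2\,(t^2-u^2)}.$$

Since $\Phi_n^2$ is even, this is an even polynomial in $u$ of degree $2n-2$, with coefficients that are $O(t^{-2})$. So $G_n$ is an odd trigonometric polynomial of degree at most $2n-1\le N$, and $G_n(\pi-\theta)=G_n(\theta)$.

Both polynomial families satisfy $|\Phi_n(u)|\le\Phi_n(1)\le\Phi_n(t)$ [19]. The bracket in Eq. (2) therefore lies in $[0,1]$. For $0<\theta<\pi$,

$$\frac{2\sin\theta}\pi\int_0^\infty\frac{dv}{v^2+\sin^2\theta}=1.$$

It follows that $0\le G_n\le1$ on $(0,\pi)$, with $G_n(\theta_k)=1$ at every node. Lemma 1(b) realizes $p_+=(1+G_n)/2$, and the sum in Eq. (B1) vanishes for this response.

### 3. The constants

For $\alpha=1$, the limit follows from $1-x\cot x\sim x^2/3$.

For $\alpha=0$, let $Q_n(t)=\frac12\int_{-1}^1P_n(u)\,du/(t-u)$ be the Legendre function of the second kind. Symmetry and orthogonality give

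$$\int_{-1}^1\frac{P_n(u)^2}{t^2-u^2}\,du=\frac1t\int_{-1}^1\frac{P_n(u)^2}{t-u}\,du=\frac{2P_n(t)Q_n(t)}{t}.$$

Insert Eq. (2) into $\varepsilon_0=\frac1{2\pi}\int_0^\pi(1-G_n)\,d\theta$ and substitute $v=\sinh y$. This yields

$$\varepsilon_0(N)=\frac2{\pi^2}\int_0^\infty\frac{Q_n(\cosh y)}{P_n(\cosh y)}\,dy=\frac2{\pi^2}\int_0^\infty\frac{y\,dy}{\sinh y\;P_n(\cosh y)^2}. \tag{B2}$$

The second equality uses the Wronskian identity $(Q_n/P_n)'=-1/[(t^2-1)P_n^2]$, the decay of $Q_n/P_n$ at infinity, and Fubini's theorem.

Now put $F(y)=\sqrt{\sinh y}\,P_n(\cosh y)$ and $V_\beta(y)=\sqrt y\,I_0(\beta y)$. They satisfy

$$F''=\Big[(n+\tfrac12)^2-\frac1{4\sinh^2y}\Big]F,\qquad V_\beta''=\Big[\beta^2-\frac1{4y^2}\Big]V_\beta .$$

Both are positive and equal $\sqrt y\,(1+O(y^2))$ near zero.

We have $0<y^{-2}-\sinh^{-2}y<1/3$. So the first bracket lies between the values of the second at $\beta_-=n+\frac12$ and at $\beta_+=(\beta_-^2+\frac1{12})^{1/2}$. For either value of $\beta$, the Wronskian $F'V_\beta-FV_\beta'$ starts at zero and has a derivative of one sign. Thus $F/V_\beta$ is monotone, and $V_{\beta_-}\le F\le V_{\beta_+}$.

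The last integrand in Eq. (B2) is $y/F^2$. Hence $\kappa_0/(2\pi\beta_+)\le\varepsilon_0\le\kappa_0/(2\pi\beta_-)$, which is Eq. (3). ∎

## Appendix C: Proof of the boundary law

The assumptions of Sec. II have three consequences. Implied constants depend only on the task, and $s$ denotes signed distance from the nearby hypersurface.

- **(R1)** If $c^\star$ takes the value $c$ within distance $r$ of $\theta$, then $\ell_c(\theta)=O(r^\alpha)$.
- **(R2)** For almost every $y\in\Gamma$, as $\theta\to y$, the label of the opposite side has regret $(w(y)+o(1))|s|^\alpha$. Every wrong label has regret at least $(w(y)-o(1))|s|^\alpha$.
- **(R3)** For small $r$, a point within $r$ of two hypersurfaces is within $O(r)$ of $\Sigma$. The $r$-neighborhood of $\Sigma$ has volume $O(r^2)$. Near each hypersurface, the coordinates $\theta=y+s\nu(y)$ give $d\theta=(1+O(|s|))\,ds\,dS$.

For $\alpha=0$, (R1) and (R2) follow from boundedness and continuity of $\rho$. For $\alpha=1$, they follow because $\ell_c$ is Lipschitz and $f_a-f_b$ is $C^1$ and vanishes on $\Gamma$. Property (R3) follows from transversality and compactness.

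### 1. A local lower bound

**Lemma 2.** *Fix $0<r\le1$. Uniformly over trigonometric polynomials $0\le p\le1$ of degree at most $N$,*

$$J(p):=\int_{-r}^r|x|^\alpha\,\big|p(x)-\mathbf 1[x>0]\big|\,dx\ \ge\ \frac{\kappa_\alpha-o(1)}{N^{1+\alpha}} .$$

*Proof.* We turn $p$ into a protocol for the half-circle task. First estimate $\theta$ to within $r/4$, with failure probability $N^{-3}$, using $M=O(\log N)$ periods. Then proceed as follows.

- If $\hat\theta$ is within $r/2$ of $0$, output $+$ with probability $p(\theta)$.
- If $\hat\theta$ is within $r/2$ of $\pi$, output $+$ with probability $p(\pi-\theta)$.
- Otherwise output the sign of $\sin\hat\theta$.

Lemma 1(b) realizes the first two responses with $N$ further periods.

Suppose the estimate succeeds. The third case is then always correct. The first two occur only when $\theta$ is within $r$ of $0$ or $\pi$, respectively. Since $|\sin x|\le|x|$, we obtain

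$$\varepsilon_\alpha(N+M)\le N^{-3}+J(p)/\pi .$$

Theorem 1 completes the proof. ∎

### 2. Lower bound for general tasks

Choose disjoint compact sets $\Gamma_1,\dots,\Gamma_d\subset\Gamma$ with $|\nu_j|=\|\nu\|_\infty$ on $\Gamma_j$. They can cover all but an arbitrarily small area of $\Gamma$.

Through each $y\in\Gamma_j$, draw the segment $\{y+x\,\mathbf e_j:|x|<r\}$ parallel to the $j$th axis. For small $r$, compactness and transversality make all these segments disjoint, and each meets $Z$ only at $y$. On their union, $d\theta=|\nu_j(y)|\,dx\,dS$.

Fix $\epsilon>0$ and a point $y\in\Gamma_j$ at which (R2) holds. Let $p(x)$ be the probability, along the segment, of the label that is correct for $x>0$. By Lemma 1(a), $p$ has degree at most $N$.

On the segment, $|s|=(|\nu_j|+o(1))|x|$ as $x\to0$. So on some interval $|x|<r(y)$ that does not depend on the protocol,

$$\sum_cp_c\ell_c\ge(1-\epsilon)\,w(y)\,|\nu_j|^\alpha\,|x|^\alpha\,\big|p(x)-\mathbf 1[x>0]\big| .$$

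Take any sequence of protocols. Apply Lemma 2 on each segment, and then Fatou's lemma in $y$. This gives

$$\liminf_N N^{1+\alpha}\mathcal E\ge(1-\epsilon)\,\kappa_\alpha\sum_j\int_{\Gamma_j}w\,\|\nu\|_\infty^{1+\alpha}\,dS .$$

Let $\epsilon\to0$ and let the $\Gamma_j$ exhaust $\Gamma$.

### 3. Implementing the logical phase

In period $b=1,\dots,B$ of a block, encode the logical states $0,1$ as two bit strings. At position $j$, their bits are

- $(0,1)$ if $m_j\ge b$;
- $(1,0)$ if $m_j\le-b$;
- $(0,0)$ otherwise.

The strings always differ, because $\|m\|_\infty=B$. CNOT and $X$ gates convert between these encodings and a single physical qubit.

Over one block, the relative phase is $m\cdot\theta$. A known rotation subtracts $m\cdot y_0$. The protocol uses $M+BL\le N$ periods in all, and $BL=(1-o(1))N$.

### 4. Error of the protocol

Using (R3), choose $A$ so that every point within $10\delta$ of two hypersurfaces is within $A\delta$ of $\Sigma$.

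Failure of step 1 contributes $O(N^{-3})$, so assume that it succeeds. Signals within $(A+1)\delta$ of $\Sigma$ contribute $O(\delta^{2+\alpha})$, by (R1) and (R3). For any other signal, the output can be wrong only if step 3 is run. In that case $\theta=y+s\nu(y)$, with $y\in\Gamma$, $|s|\le3\delta$ and $|y-y_0|=O(\delta)$.

The boundary is $C^2$ and $B\delta\to0$. Therefore

$$\nu(y)\cdot(\theta-y_0)=s+O(\delta^2),\qquad m=\frac{B\,\nu(y)}{\|\nu(y)\|_\infty}+O(1).$$

Together with $|\theta-y_0|=O(\delta)$, these give

$$\varphi=\varphi^\ast+O(\delta),\qquad \varphi^\ast=\frac{Bs}{\|\nu(y)\|_\infty}.$$

Let $q(\varphi)$ be the probability that the $L$-layer half-circle circuit returns the wrong sign at phase $\varphi$. By Bernstein's inequality, its response has derivative at most $L$ in magnitude. The protocol therefore chooses the wrong side with probability at most $q(\varphi^\ast)+O(L\delta)$.

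The second term contributes $O(L\delta^{2+\alpha})$ to $\mathcal E$. This is $O(N^{-13/10})$ for $\alpha=0$ and $O(N^{-11/5})$ for $\alpha=1$. All contributions so far are thus $o(N^{-1-\alpha})$.

For the main term, change variables from $s$ to $\varphi^\ast$. Since $\varphi^\ast=O(B\delta)\to0$, we have $|\varphi^\ast|\le(1+o(1))|\sin\varphi^\ast|$. The symmetry of $G_n$ gives

$$\int_{-\pi/2}^{\pi/2}|\sin\varphi|^\alpha q(\varphi)\,d\varphi=\pi\varepsilon_\alpha(L).$$

By (R2), the main term is at most

$$\pi\varepsilon_\alpha(L)\int_\Gamma(w+o(1))\left(\frac{\|\nu\|_\infty}{B}\right)^{1+\alpha}dS .$$

The $o(1)$ is bounded by (R1) and tends to zero at almost every $y$. Dominated convergence and Theorem 1 give Eq. (4). ∎

## Appendix D: Optimal task-independent sensors

### 1. Upper bounds

We use standard covariant phase estimation [20]. For a unit vector $(a_0,\dots,a_N)$, it estimates a phase in $N$ periods with error density $|\sum_ka_ke^{ikx}|^2/2\pi$.

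Apply it to each coordinate, with $a_k\propto\psi(k/N)$ and $\psi\in C_c^\infty(0,1)$ real. Let $e$ be the error vector. By Poisson summation, $Ne$ converges in distribution and in all moments to a vector $\xi$. The coordinates of $\xi$ are independent and symmetric, with density proportional to $|\hat\psi|^2$.

By the choice of $\psi$, we can bring $\mathbb E\xi_j^2$ arbitrarily close to $\pi^2$, the lowest Dirichlet eigenvalue on $(0,1)$. Alternatively, we can bring $\mathbb E|\xi_j|$ arbitrarily close to $2\lambda$.

The classifier undoes the move and outputs $c^\star$ of the estimate. For a fixed small error $e$ and away from $\Sigma$, the label is wrong only when $s$ lies between $0$ and $-\nu\cdot e$, up to $O(|e|^2)$. Properties (R1)–(R3) give

$$\int\ell_{c^\star(\theta+e)}(\theta)\,d\theta=\frac1{1+\alpha}\int_\Gamma w\,|\nu\cdot e|^{1+\alpha}dS+o(|e|^{1+\alpha}).$$

The left side is also $O(|e|^{1+\alpha})$ for all $e$, so we may take expectations. The three upper bounds follow from $\mathbb E(\nu\cdot\xi)^2=\mathbb E\xi_1^2$ and $\mathbb E|\nu\cdot\xi|\le(\mathbb E\xi_1^2)^{1/2}$, using $\mathbb E|\xi_1|$ directly when $d=1$.

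### 2. Reduction to localized posteriors

Equivalently to Sec. IV A, keep the task fixed and let the sensor receive $\vartheta=\sigma\theta+t$, with $\sigma$ acting coordinatewise.

Grant the sensor an extra estimate $\hat\vartheta$ with precision $\delta=N^{-9/10}$ and failure probability $N^{-6}$. This can only lower its error. It raises the number of periods to $N'=(1+o(1))N$.

Let $x$ be the full record, including $\hat\vartheta$. Let $P_x(\vartheta)$ be its probability and $\mu_x$ the mean of $P_x$ over the torus. Sums over $x$ become integrals for continuous records. Given $x$, let $e$ have density proportional to $P_x(\hat\vartheta+e)$.

Average over $t$ and substitute $z=\sigma(\hat\vartheta-t)$. The best classifier has excess error

$$\sum_x\mu_x\;\mathbb E_\sigma\int dz\;\min_c\mathbb E_e\,\ell_c(z+\sigma e). \tag{D1}$$

By Markov's inequality, the records with $\Pr(|e|>\delta)\le N^{-3}$ have total weight at least $1-N^{-3}$. Fix such a record, and let $e'$ be $e$ conditioned on $|e|\le\delta$. Replacing $e$ by $e'$ costs at most a factor $1-N^{-3}$ in the lower bound. All estimates below are uniform over these records.

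For a real random variable $X$, define

$$D_\alpha(X)=\min_{\tau\in\mathbb R}\frac{\mathbb E|X-\tau|^{1+\alpha}}{1+\alpha}.$$

By Egorov's theorem, (R2) holds uniformly on a compact set $\Gamma'\subset\Gamma$ that omits arbitrarily little area. Take $z=y+s\nu(y)$ with $y\in\Gamma'$ and $|s|\le2\delta$, and put $X=\nu(y)\cdot\sigma e'$. The signed distance of $z+\sigma e'$ differs from $s+X$ by at most some $\zeta=O(\delta^2)$.

The label of the positive side is wrong on the negative side. Every other label is wrong on the positive side. The minimum in Eq. (D1) is therefore at least

$$(w-o(1))\,\min\big\{\mathbb E(s+X+\zeta)_-^\alpha,\ \mathbb E(s+X-\zeta)_+^\alpha\big\},$$

where $(u)_\pm^\alpha=|u|^\alpha\,\mathbf 1[\pm u>0]$.

The first entry is nonincreasing in $s$ and the second is nondecreasing. Their minimum vanishes for $|s|>\delta+\zeta$. Splitting the integral at a crossing point $s_0=O(\delta)$ shows that the minimum integrates to

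$$\frac{\mathbb E(s_0+X-\zeta)_+^{1+\alpha}+\mathbb E(s_0+X+\zeta)_-^{1+\alpha}}{1+\alpha}\ \ge\ D_\alpha(X)-O(\delta^{2+\alpha}).$$

The remainder is $o(N^{-1-\alpha})$. It remains to bound $\mathbb E_\sigma D_\alpha(X)$ from below.

### 3. Overlapping classes

Here $D_1$ is half the variance. Averaging over signs removes the cross terms:

$$\mathbb E_\sigma D_1(X)=\tfrac12\sum_j\nu_j^2\operatorname{Var}e_j' .$$

The marginal density of $e_j$ is a nonnegative trigonometric polynomial of degree at most $N'$. Fejér's inequality [21] states that such a density satisfies $|\mathbb Ee^{ie_j}|\le\cos\frac\pi{N'+2}$. Using $u^2\ge2-2\cos u$, we get

$$\operatorname{Var}e_j'\ge2-2\cos\frac\pi{N'+2}-4N^{-3}=\frac{\pi^2-o(1)}{N^2}.$$

Integrating over $\Gamma'$, and letting $\Gamma'$ exhaust $\Gamma$, proves part (a).

### 4. Separated classes

We first show that

$$D_0(e_j')\ge\frac{2\lambda-o(1)}{N}. \tag{D2}$$

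Let $\tau$ be a median of $e'_j$, and let $Y$ be $e_j-\tau$ reduced to $[-\pi,\pi]$. By the Fejér–Riesz theorem, $Y$ has density $K(u)=|\sum_{k=0}^{N'}a_ke^{-iku}|^2/2\pi$.

Let $\psi$ be the piecewise-linear function that equals $a_k$ at $k=0,\dots,N'$ and vanishes at all other integers. Its support lies in an interval of length $N'+2$, and

$$\frac{|\hat\psi(\xi)|^2}{2\pi}=K(\xi)\left(\frac{\sin(\xi/2)}{\xi/2}\right)^4 .$$

Summing over the periods of $K$ gives

$$\int|\xi|\,\frac{|\hat\psi|^2}{2\pi}\,d\xi\le\mathbb E|Y|+O(\mathbb EY^4),\qquad \int\frac{|\hat\psi|^2}{2\pi}\,d\xi\ge1-O(\mathbb EY^2).$$

By the definition of $\lambda$ and scaling, the ratio of these integrals is at least $2\lambda/(N'+2)$. We also have $\mathbb EY^2=o(1)$ and $\mathbb EY^4=O(\delta^4+N^{-3})=o(1/N)$. Finally, $D_0(e_j')\ge\mathbb E|Y|-\pi N^{-3}$. This proves Eq. (D2), and hence part (b).

For general $d$, let $\Delta$ be the difference of two independent copies of $e'$. The triangle inequality gives $D_0(X)\ge\frac12\mathbb E|\nu\cdot\sigma\Delta|$.

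The sharp Khintchine inequality [22] states that $\mathbb E_\sigma|\sum_j\sigma_jb_j|\ge(\sum_jb_j^2/2)^{1/2}$. Combining it with Jensen's inequality and $\sum_j\nu_j^2=1$, we find

$$\mathbb E_\sigma D_0(X)\ge\frac1{2\sqrt2}\,\mathbb E\Big(\sum_j\nu_j^2\Delta_j^2\Big)^{1/2}\ge\frac1{2\sqrt2}\sum_j\nu_j^2\,\mathbb E|\Delta_j| .$$

Since $\mathbb E|\Delta_j|\ge D_0(e_j')$, Eq. (D2) proves part (c). ∎

## Appendix E: Parallel protocols

We may take the probe to be pure. Its states after sensing satisfy

$$\langle\psi_{\theta'}|\psi_\theta\rangle=\chi_N(\theta-\theta'),\qquad \chi_N(u)=\sum_{r=0}^Nb_re^{iru},$$

where $b_r$ is the probability that $r$ sensing qubits are excited. Lemma 1(a), and hence Eq. (B1), apply to parallel protocols by the same proofs.

### 1. Separated classes

Suppose that part (a) of Theorem 4 fails. Then some sequence of parallel protocols, with $N\to\infty$, has $\mathcal E-\varepsilon_0(N)=o(1/N)$.

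Order the Legendre nodes so that $\theta_1<\theta_2<\cdots$. Let $j_k$ be the $k$th positive zero of the Bessel function $J_0$. For fixed $k$, the Mehler–Heine formula [19] gives

$$n\theta_k\to j_k,\qquad \frac{n\,\omega_k}{\sin\theta_k}\to\frac{2}{j_kJ_1(j_k)^2}>0 .$$

Equation (B1) then forces $p_+(\theta_k)\to1$ and $p_+(-\theta_k)\to0$ for each $k$. Applying Cauchy–Schwarz to the two measurement operators, we get

$$|\chi_N(\theta_k+\theta_l)|\le\sqrt{p_+(\theta_k)\,p_+(-\theta_l)}+\sqrt{p_-(\theta_k)\,p_-(-\theta_l)}\to0 .$$

Pass to a subsequence on which the distribution of $r/n\in[0,2]$ converges weakly. The characteristic function $\chi$ of the limit is entire of exponential type, and $\chi(0)=1$. The characteristic functions converge locally uniformly, so $\chi(j_k+j_l)=0$ for all $k,l\geq1$.

We now count these zeros. It is classical that $(k-\frac14)\pi<j_k<(k-\frac18)\pi$ and that the gaps $j_{k+1}-j_k$ strictly increase [23]. So for each integer $h\ge2$, the sums $j_k+j_{h-k}$ with $1\le k\le h/2$ are distinct. They lie in the interval $((h-\frac12)\pi,(h-\frac14)\pi)$, and these intervals are disjoint.

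Thus $\chi$ has $\Omega(T^2)$ zeros in $[0,T]$. Jensen's formula allows a nonzero entire function of exponential type only $O(T)$ zeros there. This contradiction proves part (a).

### 2. Overlapping classes

Let $N=2n$, and use the sine probe, for which $b_r\propto\sin^2\frac{(r+1)\pi}{N+2}$. Writing $\sin^2u=(1-\cos2u)/2$ shows that $\chi_N(2\pi h/(N+2))=0$ for $h=2,\dots,N$.

The nodes for $\alpha=1$ are $\theta_k=2\pi k/(N+2)$, with $k=1,\dots,n$. Every state $\psi_{\theta_k}$ is therefore orthogonal to every state $\psi_{-\theta_l}$.

Measure the projector onto the span of the $\psi_{\theta_k}$, and output $+$ when it succeeds. Then $G(\theta_k)=1$ at every node, and Eq. (B1) gives $\mathcal E=\varepsilon_1(N)$. ∎
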